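# The sharp reverse isoperimetric inequality under lower bounds on Ricci curvature and cut distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwong proved that if $\mathrm{Ric}\ge (n-1)k$ and the boundary has cut distance at least $l$, then the area-to-volume ratio is at most that of the model ball of radius $l$. For connected manifolds we prove a stronger inequality under the same hypotheses. When $k=0$ it reads
$$l\,|\partial\Omega|\le (n-1)|\Omega|+\min\{|\Omega|,\ \omega_nl^n\},$$
in place of $l|\partial\Omega|\le n|\Omega|$. The new bound is optimal for every volume (for $k>0$, provided $l<\pi/(2\sqrt k)$). It extends the sausage inequality of Chernov, Drach and Tatarko from Euclidean convex bodies to manifolds with a lower Ricci bound, with no convexity assumption. We classify the extremals of this sausage inequality and show that its constant term disappears when the fundamental group is infinite. The main tool is a Bishop–Gromov type monotonicity formula, with exponent $n-1$, for neighbourhoods of connected sets.

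## 1. Introduction

### Notation

Fix $n\ge2$, $k\in\mathbb R$ and $l>0$, with $l<\pi/\sqrt k$ if $k>0$. Put $m=n-1$. Let $\omega_j$ be the volume of the unit ball of $\mathbb R^j$, and let $s$ solve
$$s''+ks=0,\qquad s(0)=0,\quad s'(0)=1.$$
A ball of radius $r$ in the simply connected space form $M_k^n$ has volume $V_k(r)=n\omega_n\int_0^rs^m$. Set
$$h=\frac{V_k(l)}{V_k'(l)},\qquad \lambda=\frac{s'(l)}{s(l)},\qquad \beta=\frac1h-m\lambda .$$
Since $(s'/s)'=-s^{-2}<0$, we have $s(l)^m=\int_0^l m(s'/s)s^m>m\lambda\int_0^ls^m$. Thus $\beta>0$. For $k=0$ we have $h=l/n$ and $\lambda=\beta=1/l$.

We write $d_L$ for the distance to a set $L$, and $L_r=\{d_L<r\}$. Balls $B(x,r)$ are open.

Let $\Omega^n$ be a connected complete Riemannian manifold of finite volume with nonempty compact boundary. The metric is smooth, but the boundary need only be $C^{1,1}$. Let $\rho=d_{\partial\Omega}$, and let $\gamma_p$ be the inward unit-speed normal geodesic at $p\in\partial\Omega$. We call $\Omega$ **admissible** if $\mathrm{Ric}\ge mk\,g$ and its cut distance is at least $l$, that is,
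$$\rho(\gamma_p(t))=t\qquad\text{for all }p\in\partial\Omega,\ 0\le t\le l .$$
Its **core** is $K=\{\rho\ge l\}$.

### Previously known results

Kwong [8, Theorem 1] proved that admissible manifolds with smooth boundary satisfy
$$|\partial\Omega|\le |\Omega|/h, \tag{1}$$
with equality only for the model ball. To my knowledge, this is the best bound known under these hypotheses.

Stronger bounds are known for convex bodies in constant curvature. Chernov, Drach and Tatarko [3] proved that a convex body in $\mathbb R^n$ inside which a ball of radius $l$ rolls freely satisfies
$$l|\partial\Omega|\le (n-1)|\Omega|+\omega_nl^n. \tag{2}$$
Equality holds exactly for the convex hull of two balls of radius $l$, called a sausage. Their proof uses the Steiner and Kubota formulas. Two-dimensional analogues are due to Borisenko and Drach [2] in $\mathbb S^2$ and to Esteban [5] for a class of convex bodies in $\mathbb H^2$. The dual problem, in which the boundary curvature is bounded from below, was recently solved in all space forms by Drach and Tatarko [4]. It concerns a different class of domains.

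### New results

**Theorem A.** *If $\Omega$ is admissible, then for every $x\in K$,*
$$|\partial\Omega|\ \le\ \frac{|\Omega|}{h}-\beta\,|\Omega\setminus B(x,l)|\ =\ m\lambda|\Omega|+\beta|B(x,l)| . \tag{3}$$
*Consequently*
$$|\partial\Omega|\le \mathcal P(|\Omega|),\qquad\text{where}\quad \mathcal P(V)=m\lambda V+\beta\min\{V,V_k(l)\}. \tag{4}$$

Inequality (4) agrees with (1) when $|\Omega|\le V_k(l)$ and is strictly stronger for every larger volume. It also shows that (2) holds for all admissible manifolds with $\mathrm{Ric}\ge0$. Inequality (3) is a linear stability estimate for (1). For $k=0$ it says
$$|\Omega\setminus B(x,l)|\le n|\Omega|-l|\partial\Omega| .$$

**Theorem B.** *If $\Omega$ is admissible and $\pi_1(\Omega)$ has order $N\in\{1,2,\dots,\infty\}$, then*
$$|\partial\Omega|\le m\lambda|\Omega|+\frac{\beta V_k(l)}{N}.$$
*In particular, if $k=0$ and $\pi_1(\Omega)$ is infinite, then $l|\partial\Omega|\le(n-1)|\Omega|$.*

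**Theorem C.**

1. *An admissible $\Omega$ satisfies $|\partial\Omega|=m\lambda|\Omega|+\beta V_k(l)$ if and only if it has constant curvature $k$ and its core is a point or a compact embedded $C^{1,1}$ arc.*
2. *Suppose $\lambda>0$, that is, $k\le0$ or $l<\pi/(2\sqrt k)$. For every $V>0$ there are compact admissible manifolds $\Omega_i$, with smooth boundary and sectional curvature at least $k$, such that $|\Omega_i|\to V$ and $|\partial\Omega_i|\to\mathcal P(V)$. Moreover, equality in Theorem B with $N=\infty$ is attained for every volume.*

So for $\lambda>0$ the function $\mathcal P$ cannot be replaced by any smaller continuous function. When $\lambda\le0$ all the inequalities still hold, but I do not claim that (4) is optimal for $V>V_k(l)$. Connectedness is essential, since a disjoint union of model balls gives equality in (1).

The proofs rest on the following monotonicity formula, in which $K$ is an arbitrary compact connected set.

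**Theorem D.** *Let $M^n$ be a Riemannian manifold without boundary, not necessarily complete, with $\mathrm{Ric}\ge mk\,g$. Let $K\subset M$ be compact and connected, and suppose that the closed balls $\overline B(x,r)$ are compact for $x\in K$ and $r<l$. Then for every nonempty compact $L\subset K$, the function*
$$r\longmapsto \frac{|K_r|-|L_r|}{s(r)^{n-1}}$$
*is nonincreasing on $(0,l]$.*

For comparison, Kneser's inequality [7] implies that $|K_r|/r^n$ is nonincreasing for compact $K\subset\mathbb R^n$. In the Euclidean plane, with $L$ a point, Theorem D follows from Sz.-Nagy's theorem [11] that $|K_r|-\pi r^2$ is concave for connected $K$.

To prove Theorem D we build $K$ one nearby point at a time and apply Bishop's comparison to each increment. Sweeping out a tube in this way is an idea familiar from the Hotelling–Naiman bound for the volume of a tube about a curve [6, 9].

## 2. Proof of Theorem D

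Fix a nonnegative $\varphi\in C_c^\infty((0,l))$ and put
$$\psi=\varphi'/s^m,\qquad \Psi(t)=\int_t^\infty\psi ,$$
where $\psi$ is extended by zero. By Fubini's theorem, for nonempty compact $L\subset K$,
$$\int_M\Psi(d_L)=\int_0^l\varphi'(t)\,\frac{|L_t|}{s(t)^m}\,dt. \tag{5}$$
For $t,w\ge0$ we also have the elementary bound
$$\int_t^{t+w}\psi\ \ge\ w\,\psi(t)-w\int_t^{t+w}|\psi'| . \tag{6}$$

**Lemma 1.** *Suppose $\overline B(x,r)$ is compact for all $r<l$. Let $u\ge0$ be $1$-Lipschitz, and put $w=(u-d_x)_+$. Then $0\le w\le u(x)$ and*
$$\int_M w\,\psi(d_x)\ge0 .$$

*Proof.* The bound on $w$ is immediate. Along a unit-speed minimizing geodesic from $x$, the function $d_x$ grows at rate one, so $w$ is nonincreasing.

Let $J(t,\theta)\,dt\,d\theta$ be the volume element in polar coordinates at $x$, with $J=0$ from the cut point onwards. By Bishop's comparison theorem [10], $J(t,\theta)/s(t)^m$ is nonincreasing on $(0,l)$. Hence so is
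$$q_\theta(t)=w(\exp_xt\theta)\,J(t,\theta)/s(t)^m .$$
Since $\varphi\ge0$, it follows that
$$\int_Mw\,\psi(d_x)=\int_{S^m}\int_0^l\varphi'(t)\,q_\theta(t)\,dt\,d\theta\ge0 .\qquad\square$$

*Proof of Theorem D.* Given $\varepsilon>0$, choose a finite set $F\subset K$ that contains a point $x_0\in L$ and satisfies $K\subset F_\varepsilon$. Join two points of $F$ when their distance is less than $2\varepsilon$. This graph is connected, since otherwise the $\varepsilon$-balls about its components would disconnect $K$. We can therefore enumerate $F=\{x_0,\dots,x_J\}$ so that each $x_j$ with $j\ge1$ is adjacent to an earlier point.

Define
$$u_0=d_L,\qquad u_j=\min\{u_{j-1},d_{x_j}\},\qquad w_j=u_{j-1}-u_j=(u_{j-1}-d_{x_j})_+ .$$
Then $w_j\le u_{j-1}(x_j)<2\varepsilon$, and $u_j=d_{x_j}$ wherever $w_j>0$. At each point of $M$ the intervals $[u_j,u_{j-1})$ are disjoint. So (6) gives
$$\Psi(u_J)-\Psi(d_L)=\sum_{j=1}^J\int_{u_j}^{u_{j-1}}\psi\ \ge\ \sum_{j=1}^Jw_j\,\psi(d_{x_j})-2\varepsilon\|\psi'\|_{L^1}.$$

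Choose $r_0<l$ with $\operatorname{supp}\varphi\subset(0,r_0)$. All terms above except the constant vanish outside the relatively compact set $K_{r_0}$. Integrating over that set and applying Lemma 1, we obtain
$$\int_M\big(\Psi(u_J)-\Psi(d_L)\big)\ge-2\varepsilon\|\psi'\|_{L^1}|K_{r_0}| .$$
Since $d_K\le u_J\le d_K+\varepsilon$, we may let $\varepsilon\to0$. By (5),
$$\int_0^l\varphi'(t)\,\frac{|K_t|-|L_t|}{s(t)^m}\,dt\ge0 .$$

Thus the quotient has nonpositive distributional derivative. It is left-continuous, so it is nonincreasing on $(0,l)$. The case in which $L$ is a point shows that $|K_l|<\infty$. Monotone convergence then gives the statement at $r=l$. $\square$

## 3. Proof of Theorem A

From now on $\Omega$ is admissible, $K$ is its core, and $M$ is its interior. Paths of length less than $l$ starting in $K$ do not reach $\partial\Omega$. Hence Theorem D applies in $M$ to every compact connected subset of $K$.

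**Lemma 2.**

1. *The map $E(p,t)=\gamma_p(t)$ sends $\partial\Omega\times[0,l]$ onto $\{\rho\le l\}$ and is injective on $\partial\Omega\times[0,l)$.*
2. *$\Omega$ deformation retracts onto $K$. In particular, $K$ is connected.*
3. *For $0<r\le l$ we have $K_r=\{\rho>l-r\}$. Moreover, $|\{\rho\le t\}|/t\to|\partial\Omega|$ as $t\downarrow0$.*

*Proof.* (1) A shortest path to the boundary is a normal geodesic, which gives surjectivity. If $E(p,t)=E(q,t')$, then $t=t'$. Suppose $0<t<l$. Follow $\gamma_q$ until time $t$ and then $\gamma_p$ until time $l$. This is a shortest path from $\partial\Omega$ to $\gamma_p(l)$, so it has no corner. Hence $p=q$.

(2) Keep $K$ fixed, and move $E(p,t)$ to $E(p,t+\sigma(l-t))$ for $0\le\sigma\le1$. This is well defined by (1). It is continuous because $E$ has compact domain and so is a quotient map onto its image.

(3) We have $d_K\ge l-\rho$ because $\rho$ is $1$-Lipschitz. The normal geodesics give equality on $\{\rho\le l\}$. The limit follows from the area formula, since $E$ is Lipschitz with Jacobian $1+O(t)$ almost everywhere. $\square$

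For a nonempty compact set $L\subset K$, put
$$A(L)=\limsup_{r\uparrow l}\frac{|L_l|-|L_r|}{l-r}.$$

**Proposition 3.** *For every such $L$,*
$$|\partial\Omega|-m\lambda|\Omega|\ \le\ A(L)-m\lambda|L_l| .$$

*Proof.* Choose a compact connected set $K'\subset K$ containing $L$ and $\{\rho=l\}$. If $\Omega$ is compact, take $K'=K$. Otherwise, apply the retraction of Lemma 2 to a compact connected subset of $\Omega$ containing $L\cup\partial\Omega$.

We claim that $m\lambda|K'_l|\le m\lambda|\Omega|$. In the compact case this is an equality. If $k>0$, then $\rho\le\pi/\sqrt k$ by the Bonnet–Myers argument, so $\Omega$ is compact. In the noncompact case we therefore have $k\le 0$ and $\lambda>0$, and the claim follows.

For $0<r<l$, the set $K'_l\setminus K'_r$ contains $\{0<\rho\le l-r\}$. Theorem D now gives
$$|\{\rho\le l-r\}|\le |K'_l|-|K'_r|\le |L_l|-|L_r|+\big(|K'_l|-|L_l|\big)\Big(1-\frac{s(r)^m}{s(l)^m}\Big).$$
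Dividing by $l-r$ and letting $r\uparrow l$ yields
$$|\partial\Omega|\le A(L)+m\lambda(|K'_l|-|L_l|).$$
Together with the claim, this proves the proposition. $\square$

*Proof of Theorem A.* Take $L=\{x\}$. The Bishop–Gromov inequality gives $|B(x,r)|\ge|B(x,l)|\,V_k(r)/V_k(l)$ for $r<l$. Hence $A(\{x\})\le|B(x,l)|/h$, and Proposition 3 gives (3). Since $\beta>0$ and $|B(x,l)|\le\min\{|\Omega|,V_k(l)\}$, inequality (4) follows. $\square$

## 4. Proof of Theorem B

If $N<\infty$, the universal cover is admissible, with volume $N|\Omega|$ and boundary area $N|\partial\Omega|$. The result follows by applying (4) to it.

If $\Omega$ is noncompact, then $K$ is unbounded. Since $|\Omega|<\infty$, we have $|B(x,l)|\to0$ as $x\to\infty$ in $K$. So (3) gives
$$|\partial\Omega|\le m\lambda|\Omega|. \tag{7}$$

It remains to prove (7) when $\Omega$ is compact and $\Gamma=\pi_1(\Omega)$ is infinite. We repeat the argument of Section 2 on the universal cover $\mathrm{pr}:\widetilde\Omega\to\Omega$, starting from a sparse random set. The averaging step is an instance of the mass-transport principle (see [1]).

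**A random ordering.** The deformation retraction lifts, so $\widetilde K=\mathrm{pr}^{-1}(K)$ is connected. Its points have distance at least $l$ from $\partial\widetilde\Omega$, so Lemma 1 applies at each of them.

Choose a finite set $F\subset K$ with $K\subset F_\varepsilon$, and let $X=\mathrm{pr}^{-1}(F)$. Then $d_X=d_F\circ\mathrm{pr}$. As before, joining points at distance less than $2\varepsilon$ makes $X$ a connected graph. By cocompactness,
$$C_\varepsilon:=\sup_{y\in\widetilde\Omega}\#\big(X\cap B(y,l)\big)<\infty .$$

Put each point of $X$ into a random set $S$, independently, with probability $p\in(0,1)$. Since $X$ is infinite, $S$ is almost surely nonempty. Take further independent uniform variables $U_x\in(0,1)$, and define
$$\tau(x)=\operatorname{dist}_{\rm graph}(x,S)+U_x .$$
The law of $(S,\tau)$ is $\Gamma$-invariant. Almost surely the labels $\tau(x)$ are distinct, and every $x\notin S$ has a neighbour with a smaller label. Set
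$$u_x=\min\Big\{l,\inf_{\tau(x')<\tau(x)}d_{x'}\Big\},\qquad w_x=(u_x-d_x)_+ .$$
Each $u_x$ is $1$-Lipschitz. We always have $w_x\le l$, and $w_x<2\varepsilon$ if $x\notin S$.

**The pointwise estimate.** Fix $y\in\widetilde\Omega$, and list the finitely many points of $X\cap B(y,l)$ by increasing label. This shows that the nonempty intervals $[d_x(y),\,d_x(y)+w_x(y))$ partition $[d_X(y),l)$. By (6),
$$\Psi(d_X(y))\ge\sum_{x\in X}w_x(y)\,\psi(d_x(y))-\|\psi'\|_{L^1}\max_xw_x(y).$$
The probability that $S$ meets $B(y,l)$ is at most $pC_\varepsilon$. Put $f(x,y)=\mathbb E[w_x(y)]\,\psi(d_x(y))$. Taking expectations gives
$$\Psi(d_X(y))\ge\sum_{x\in X}f(x,y)-\|\psi'\|_{L^1}(2\varepsilon+lpC_\varepsilon). \tag{8}$$

**Unfolding.** The function $f$ is bounded, vanishes when $d(x,y)\ge l$, and is invariant under the diagonal action of $\Gamma$. Let $\mathcal F$ be a measurable fundamental domain for $\Gamma$, and let $X_0$ contain one lift of each point of $F$. By Fubini's theorem and Lemma 1,
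$$\int_{\mathcal F}\sum_{x\in X}f(x,y)\,dy=\sum_{x\in X_0}\int_{\widetilde\Omega}f(x,y)\,dy\ge0 .$$
Integrating (8) over $\mathcal F$ therefore gives
$$\int_\Omega\Psi(d_F)\ge-|\Omega|\,\|\psi'\|_{L^1}(2\varepsilon+lpC_\varepsilon).$$

Let $p\to0$ and then $\varepsilon\to0$. We obtain $\int_\Omega\Psi(d_K)\ge0$. By (5), $|K_r|/s(r)^m$ is nonincreasing on $(0,l]$. Lemma 2 now gives
$$|\{\rho\le l-r\}|=|K_l|-|K_r|\le|\Omega|\Big(1-\frac{s(r)^m}{s(l)^m}\Big).$$
Dividing by $l-r$ and letting $r\uparrow l$ proves (7). $\square$

## 5. The equality case

We will apply Proposition 3 to small three-point sets $L$. The first lemma computes its right-hand side in the model space.

**Lemma 4.** *Let $o\in M_k^n$ and $T=\{0,v_1,v_2\}\subset T_oM_k^n$, with $|v_i|\le\varepsilon$. Put $L=\exp_oT$. As $\varepsilon\to0$,*
$$A(L)-m\lambda|L_l|=\beta V_k(l)-\frac{n\omega_n\,s(l)^{m-2}}{4\pi}\,|v_1\wedge v_2|+O(\varepsilon^3),$$
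*where the implied constant depends only on $n,k,l$.*

*Proof.* For $v$ small and $r$ near $l$, the ball $B(\exp_ov,r)$ is star-shaped about $o$. Its radial function $R(v,\theta,r)$ is smooth, with
$$R(0,\theta,r)=r,\qquad \nabla_vR(0,\theta,r)=\theta .$$
The radial function of $L_r$ is $\max_{v\in T}R(v,\theta,r)$. At $r=l$ the maximizer $v^*(\theta)$ is unique for almost every $\theta$, because distinct spheres meet in a set of zero area. Differentiating under the integral gives
$$A(L)-m\lambda|L_l|=\int_{S^m}\Phi(v^*(\theta),\theta)\,d\theta,$$
where, with $R$ and $\partial_rR$ evaluated at $r=l$,
$$\Phi=f(R)+s(R)^m(\partial_rR-1),\qquad f(t)=s(t)^m-m\lambda\int_0^ts^m .$$
Direct computation gives $n\omega_nf(l)=\beta V_k(l)$, $f'(l)=0$ and $f''(l)=-m\,s(l)^{m-2}$.

Let $\alpha$ be the angle at $\exp_o(R\theta)$ between the segments to $o$ and to $\exp_ov$. The first variation formula and the law of sines give
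$$\partial_rR=\frac1{\cos\alpha},\qquad \sin\alpha=\frac{s(|v|)\sin\angle(v,\theta)}{s(l)} .$$
Hence $\partial_rR-1=(|v|^2-\langle v,\theta\rangle^2)/(2s(l)^2)+O(|v|^3)$, and
$$\Phi(v,\theta)=f(l)-\tfrac12s(l)^{m-2}\big(n\langle v,\theta\rangle^2-|v|^2\big)+O(|v|^3). \tag{9}$$

Let $v(\theta)$ maximize $\langle v,\theta\rangle$ over $T$. For $v,v'\in T$,
$$R(v,\theta,l)-R(v',\theta,l)=\langle v-v',\theta\rangle+O(\varepsilon|v-v'|).$$
So $v^*(\theta)=v(\theta)$ outside at most three equatorial bands, of total measure $O(\varepsilon)$. Replacing $v^*$ by $v$ in the integral of (9) costs $O(\varepsilon^3)$.

Finally, let $G$ be a standard Gaussian vector in $\mathbb R^n$. The function $v(\cdot)$ is homogeneous of degree zero and $\mathbb E|G|^2=n$. Hence the spherical mean of $n\langle v(\theta),\theta\rangle^2-|v(\theta)|^2$ equals
$$\mathbb E\big[\langle v(G),G\rangle^2-|v(G)|^2\big].$$
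This depends only on the projection of $G$ to a plane containing $T$, so we may compute it with $n=2$. If $H$ is the support function of $T$ in that plane, then $\langle v(\theta),\theta\rangle=H$ and $|v(\theta)|^2=H^2+H'^2$ almost everywhere. The mean is therefore
$$\frac1{2\pi}\int_0^{2\pi}(H^2-H'^2)=\frac{\operatorname{area}(\operatorname{conv}T)}{\pi}=\frac{|v_1\wedge v_2|}{2\pi}.\qquad\square$$

**Lemma 5.** *Let $K$ be a compact connected subset of a Riemannian manifold, with more than one point. Suppose that*
$$|\exp_x^{-1}y\wedge\exp_x^{-1}z|\le C\max\{d(x,y),d(x,z)\}^3 \tag{10}$$
*for all sufficiently close $x,y,z\in K$. Then $K$ is an embedded $C^{1,1}$ arc or circle.*

*Proof.* Work in a smooth chart centred at a point $0\in K$; constants may change from line to line. Since $\exp_x^{-1}y=y-x+O(|y-x|^2)$, inequality (10) also holds near $0$ for the Euclidean metric of the chart. So if $|y-x|/2\le|z-x|\le|y-x|$, the lines $xy$ and $xz$ make an angle at most $C|y-x|$.

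By connectedness, $K$ meets every small sphere about $x$. Summing over dyadic scales shows that the lines $xy$ converge to a line $\ell_x$ as $y\to x$ in $K$, and that
$$\angle(xy,\ell_x)\le C|y-x|,\qquad\text{hence}\qquad\angle(\ell_x,\ell_y)\le2C|y-x|. \tag{11}$$

Take $\ell_0$ as the first coordinate axis, and let $Q=[-\delta,\delta]\times\overline B{}^m_\delta$. For small $\delta$ we have $K\not\subset Q$, and by (11) all chords of $K\cap Q$ have slope at most $1/2$. Thus $K\cap Q$ is the graph of a $\frac12$-Lipschitz map $f$ over a compact set $I\subset[-\delta,\delta]$, with $f(0)=0$.

If $t_1<t_2$ lie in $(-\delta,\delta)\setminus I$, the graph over $I\cap(t_1,t_2)$ is a proper subset of $K$ that is both open and closed. It is therefore empty. So $(-\delta,\delta)\setminus I$ is an interval or is empty. Since $0$ is not isolated in $I$, the set $I$ coincides near $0$ with a nondegenerate interval. By (11), $f$ is differentiable there with Lipschitz derivative.

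Thus $K$ is a compact connected one-dimensional $C^{1,1}$ submanifold, possibly with boundary. $\square$

*Proof of Theorem C(1).* **Necessity.** Suppose that equality holds. Then $\Omega$ is compact by (7) and simply connected by Theorem B. By (3), $|B(x,l)|=V_k(l)$ for every $x\in K$. The equality case of Bishop's theorem shows that these balls have constant curvature $k$, and they cover $M$. Hence there is a developing map, that is, a local isometry $D:M\to M_k^n$.

For $y\in K$ we have $D\circ\exp_y=\exp_{Dy}\circ\,dD$. So $D$ maps $B(y,r)$ bijectively onto $B(Dy,r)$ for every $r\le l$.

Let $L=\{x,y,z\}\subset K$ have small diameter, and let $r\le l$ be close to $l$. The three balls making up $L_r$ contain $x$, and their images are star-shaped about $Dx$. Thus each $q\in L_r$ is the endpoint of the unique lift, starting at $x$, of the segment from $Dx$ to $Dq$. It follows that $D$ is injective on $L_r$, and $|L_r|=|(DL)_r|$.

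Proposition 3 gives $\beta V_k(l)\le A(L)-m\lambda|L_l|$. Lemma 4, applied to $DL$, now gives (10). By Lemma 5, $K$ is a point, a $C^{1,1}$ arc or a circle. It is not a circle, because it is a deformation retract of the simply connected manifold $\Omega$.

**Sufficiency.** Suppose that $\Omega$ has constant curvature $k$ and that $K$ is a $C^{1,1}$ arc of length $a$, or a point (with $a=0$). Let $\nu K$ be its unit normal bundle, including an outward hemisphere at each endpoint. For a point, let $\nu K$ be the whole unit sphere. In either case $\nu K$ is homeomorphic to $S^m$.

Each $\gamma_p|_{[0,l]}$ is a shortest path to $K$. So $p\mapsto-\gamma_p'(l)$ is a continuous injection of the closed $m$-manifold $\partial\Omega$ into $\nu K$. By invariance of domain it is onto. By Lemma 2, the normal exponential map is then a Lipschitz bijection from $\nu K\times(0,l]$ onto $\Omega\setminus K$, and all these normal geodesics minimize the distance to $K$.

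We now use Hotelling's computation [6]. At distance $t$ the Jacobian is $s(t)^m$ over the hemispheres. Over almost every interior point of the arc it is
$$s(t)^{m-1}\big(s'(t)-\langle\kappa,\theta\rangle s(t)\big),$$
where $\kappa$ is the curvature vector and $\theta$ is the unit normal. This expression is nonnegative because the geodesics minimize. The term that is odd in $\theta$ integrates to zero, so
$$|K_r|=V_k(r)+a\,\omega_m\,s(r)^m\qquad(0<r\le l). \tag{12}$$
By Lemma 2(3), $|\Omega|$ and $|\partial\Omega|$ are the value and the left derivative of (12) at $r=l$. Hence
$$|\partial\Omega|-m\lambda|\Omega|=V_k'(l)-m\lambda V_k(l)=\beta V_k(l).\qquad\square$$

## 6. Optimality: proof of Theorem C(2)

For $V=V_k(l)$, take the model ball.

### Volumes $V<V_k(l)$: smoothed cones

Write $V=b^mV_k(l)$ with $0<b<1$. Choose a smooth concave function $\eta$ on $[0,\infty)$ with $\eta(t)=t$ near $0$ and $\eta'=b$ on $[1,\infty)$. Put $q=-\eta''/\eta\ge0$. Let $\phi=\phi_\varepsilon$ solve
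$$\phi''+\big(k+\varepsilon^{-2}q(r/\varepsilon)\big)\phi=0,\qquad\phi(0)=0,\quad\phi'(0)=1 .$$
As $\varepsilon\to0$, we have $\varepsilon^{-1}\phi(\varepsilon t)\to\eta(t)$ in $C^1[0,1]$. For $r\ge\varepsilon$,
$$\phi(r)=\phi(\varepsilon)s'(r-\varepsilon)+\phi'(\varepsilon)s(r-\varepsilon).$$
So for small $\varepsilon$ we have $\phi'>0$ on $[0,\varepsilon]$ and $\phi>0$ on $(0,l]$. Also $\phi\to bs$ uniformly on $[0,l]$.

Since $\phi=s$ near $0$, the metric $dr^2+\phi^2g_{S^m}$ is smooth on the ball $\{r\le l\}$. Its cut distance is $l$. We have $-\phi''/\phi\ge k$. We also have $(1-\phi'^2)/\phi^2\ge k$, because
$$(\phi'^2+k\phi^2)'=-2\varepsilon^{-2}q(r/\varepsilon)\,\phi\phi'\le0 .$$
Thus the sectional curvature is at least $k$. The volume tends to $V$, and the boundary area tends to $b^mV_k'(l)=\mathcal P(V)$.

### Volumes $V>V_k(l)$: smoothed sausages

Since $\lambda>0$, there is $l'>l$ with $s'>0$ on $[0,l']$. Let $(B^m,g_k)$ be the $m$-dimensional model ball of radius $l'$, and let $|y|$ denote the distance to its centre. The manifold
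$$Z=\mathbb R\times B^m,\qquad g=s'(|y|)^2dt^2+g_k,$$
has constant curvature $k$. These are Fermi coordinates along a geodesic, unrolled if $k>0$.

Let $\Sigma(a,r)$ be the closed $r$-neighbourhood of $[0,a]\times\{0\}$ in $Z$. It is a cylinder with two half-balls attached. The domain $\Sigma(a,l)$ is admissible, and its core is the segment. By (12) we can choose $a>0$ so that its volume is $V$. Its boundary area is then $\mathcal P(V)$. It remains to make the boundary smooth without decreasing the cut distance.

The principal curvatures of $\partial\Sigma(a,\varepsilon)$ take the values $s'(\varepsilon)/s(\varepsilon)$ and $s''(\varepsilon)/s'(\varepsilon)$. Fix $\varepsilon<l'-l$ so small that both exceed $-\lambda$. Near each junction of the cylinder with a cap, the boundary has the form $|y|=f(t)$, where $f$ is $C^1$ and piecewise smooth.

Smooth $f$ in a $\delta$-neighbourhood of each junction, using a cutoff and a mollifier at a much smaller scale. The resulting functions converge to $f$ in $C^1$. On those neighbourhoods their second derivatives stay within $o(1)$ of the interval between the one-sided limits of $f''$. The principal curvatures depend continuously on $(f,f')$ and affinely on $f''$. So for small $\delta$ we obtain smooth domains $W_\delta$ whose principal curvatures $\kappa_i$ exceed $-\lambda$ and are bounded uniformly in $\delta$.

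It follows that $s'(r)+\kappa_is(r)>0$ for $0\le r\le l$. The outward normal exponential map is therefore an immersion on $\partial W_\delta\times[0,l]$. Attach this collar to $W_\delta$, with the pulled-back metric. The result is a compact manifold of constant curvature $k$ with smooth boundary. Its cut distance is at least $l$, because the collar metric has the form $dr^2+g_r$.

The modified part of $\partial W_\delta$ has area $O(\delta)$, and the Jacobians over it are bounded. So as $\delta\to0$, the volume and boundary area tend to those of $\Sigma(a,l+\varepsilon)$. Letting $\varepsilon\to0$ and taking a diagonal sequence gives the required manifolds.

### Infinite fundamental group

The quotient of $\{|y|\le l\}\subset Z$ by the translation $t\mapsto t+a$ is smooth and admissible, with fundamental group $\mathbb Z$. Its volume $a\,\omega_ms(l)^m$ can be any positive number. Its boundary area is $m\lambda$ times its volume. This completes the proof of Theorem C. $\square$
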